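\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rk}{Remark}

\newcommand\R{{\mathbb R}}
\newcommand\f{{\mathfrak f}}
\newcommand\g{{\mathfrak g}}
\newcommand\h{{\mathfrak h}}
\newcommand\m{{\mathfrak m}}
\newcommand\lo{{\mathfrak l}}
\newcommand\La{\Lambda}
\newcommand\oo{\omega}
\newcommand\ot{\otimes}
\newcommand\we{\wedge}
\newcommand\p{\partial}
\newcommand\op[1]{\operatorname{#1}}

\begin{document}

\title{Symbols as complete invariants in Tanaka theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a generic distribution, of any rank and in almost any dimension, is determined by the isomorphism classes of its Tanaka symbols. We also prove a Darboux theorem for distributions with constant generic symbol of depth two, and find the rank from which it holds up to an additive constant.
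\end{abstract}

\maketitle

%%%%%%%%%%%%%%%
\section*{Introduction and main results}

Consider a completely non-holonomic distribution $\Delta$ of rank $r\ge2$ on a manifold $M$ of dimension $n$. Its symbol at a regular point $x$ is a graded nilpotent Lie algebra (GNLA) $\m_x$. Tanaka's theory \cite{T} treats the strongly regular case, in which the isomorphism class $[\m_x]$ is constant. For a generic distribution in high dimension this class varies, and this led B.\,Kruglikov \cite{K} to extend Tanaka's symmetry bound to variable symbols.

In both works the symbol is only the first invariant. Distributions with the same symbols are to be told apart by their curvature. We show that in general position this second step is unnecessary: the function $x\mapsto[\m_x]$ already determines $\Delta$.

Let $\f=\oplus_{j>0}\f_j$ be the free Lie algebra on $r$ generators, and put $\ell_j=\dim\f_j$, $n_j=\ell_1+\dots+\ell_j$. Write
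$$
n=n_{s-1}+c=n_s-e,\qquad c>0,\ e\ge0,\ s\ge2.
$$
The symbol of a generic germ is $\f/(R\oplus\f_{>s})$, where $R\in\op{Gr}_e(\f_s)$ is defined up to $GL_r$. Fix generators $I_1,\dots,I_N$ of the field of rational $GL_r$-invariants on this Grassmannian. Their values on the symbols of $\Delta$ give a partially defined map $I_\Delta:M\to\R^N$.

\begin{theorem}\label{Thm1}
Let $c,e\ge100\,rs$. There is a tuple $P$ of differential polynomials in $N$ functions of $n$ variables with the following properties. For every distribution $\Delta$, in any local coordinates and wherever $I_\Delta$ is defined, $P(I_\Delta)$ is a multiple of the vector of Pl\"ucker coordinates of $\Delta$. This multiple is nonzero on a nonempty Zariski open set of jets of $\Delta$.

In particular, if $\Delta$ is a generic germ and $\Delta'$ is any germ with $\m'_x\simeq\m_x$ for all $x$, then $\Delta'=\Delta$.
\end{theorem}

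\begin{cor}\label{cor}
Under the same assumption $I_\Delta$ is an immersion for a generic germ $\Delta$, and two generic germs are equivalent if and only if they define the same germ of submanifold in $\R^N$. The field of rational differential invariants of distributions is generated by $I_1,\dots,I_N$ and their Tresse derivatives.
\end{cor}

\begin{rk}
For fixed $r$ the hypothesis excludes only $O(\log^2n_0)$ of the dimensions $n\le n_0$. Some must be excluded: for $e=0$ all generic symbols are isomorphic, and a formula as in the theorem requires $ce\ge r(n-r)$, hence $e\ge r$. The constant $100$ is not optimized, and low dimensions are not covered (for $r=2$ the hypothesis is first met at $s=17$).
\end{rk}

By the theorems of Mitchell \cite{Mi} and Pansu \cite{P}, the class $[\m_x]$ carries the same information as the bi-Lipschitz class of the tangent cone at $x$ of a sub-Riemannian metric on $\Delta$. Thus a generic distribution is determined by its metric tangent cones.

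Our second result concerns the opposite situation, when the symbol is constant. Here we take depth $s=2$, so that $c=n-r$ is the corank.

\begin{theorem}\label{Thm2}
Let $c\ge15$, and let $\m$ be a Zariski generic GNLA with growth vector $(r,c)$.
\begin{enumerate}
\item If $r\ge\sqrt{6c}+74$, then every smooth distribution with constant symbol $\m$ is locally equivalent to the flat model.
\item If $9\le r\le\sqrt{6c}+1$ and $c\le\binom r2-3$, then $\m$ is the symbol of a homogeneous distribution that is not flat.
\end{enumerate}
\end{theorem}

\begin{rk}
Part (1) is a Darboux theorem for systems of $c$ Pfaffian equations. As $r\to\infty$ it covers one third of all possible coranks. For these symbols strong regularity is the same as flatness. The coranks $c<15$, and the ranks between the two bounds, are left open.
\end{rk}

Let us compare this with earlier work. Darboux theorems are known for special symbols, such as those of the contact systems on jet spaces \cite{BCG} and the nilradicals of most parabolic subalgebras \cite{Y}. These have large automorphism groups, whereas a generic symbol has no derivations of degree zero other than the multiples of the grading. For an arbitrary constant symbol one has only rectifiability by the model group \cite{LY}.

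For variable symbols, canonical frames are known in rank two \cite{DZ,DaZ}, and an approach to sub-Riemannian structures through Lie groupoids is given in \cite{BCM}. The global Lie--Tresse theorem \cite{KL} gives finite generation of differential invariants, but it does not identify the generators. The closest analogue of Theorem \ref{Thm1} known to us is Kulkarni's theorem that the sectional curvature generically determines a Riemannian metric \cite{Ku}.

Theorem \ref{Thm1} is proved in Sections \ref{S1}--\ref{S4}, by showing that the pairs $\Delta\ne\Delta'$ with the same symbols depend on too few functions. Theorem \ref{Thm2} is proved independently in Sections \ref{S5}--\ref{S7}.

%%%%%%%%%%%%%%%
\section{Review of symbols and free Lie algebras}\label{S1}

Let $v_1,\dots,v_r$ be a basis of $V=\f_1$. We use the following standard facts \cite{Re}. A graded subalgebra of $\f$ is freely generated by any graded complement to its commutator. Commuting elements of $\f$ are proportional, and the bracket $\La^2\f_s\to\f_{2s}$ is injective. Witt's formula gives
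\begin{equation}\label{witt}
\frac{r^j}{2j}\le\ell_j\le\frac{r^j}j,\qquad n_j\le\frac{3r^j}j.
\end{equation}

A frame $X=(X_1,\dots,X_r)$ of $\Delta$ defines a homomorphism $\rho\mapsto\rho(X)$ from $\f$ to vector fields. The image of $\f_{\le j}$ spans the term $\Delta_j$ of the weak derived flag. We say that $X$ has \emph{maximal growth} if at each point $\f_{<s}\to\Delta_{s-1}$ is bijective and $\f_{\le s}\to TM$ is onto.

Denote by $\hat R$ the kernel of the latter map. It projects isomorphically onto a subspace $R=R(X)\subset\f_s$ of dimension $e$, and we write $\hat\rho\in\hat R$ for the lift of $\rho\in R$. The symbol is $\f/(R\oplus\f_{>s})$. A change of frame transforms $R$ pointwise by the natural action of $GL_r$. Put
$$
C=\f_s/R=TM/\Delta_{s-1}.
$$
We denote by $\theta$ both the projection $TM\to C$ and the composite $\f\to TM\to C$. At every point $\theta$ kills $[\hat R,\hat R]$, because the commutator of two vector fields vanishing at a point vanishes there.

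A frame is \emph{normalized} if $X_i=\p_i+\sum_{\alpha>r}a_i^\alpha\p_\alpha$. Let $K_0$ be the field of rational functions in the $r(n-r)$ coefficients $a_i^\alpha$ and all their derivatives. This is the field of rational functions on jets of distributions, and it is preserved by linear changes of coordinates.

The above constructions make sense for vector fields $\sum b^\alpha\p_\alpha$ with coefficients in any field $K\supset\R$ with commuting derivations $\p_1,\dots,\p_n$. We then extend $\f$ and the map $\rho\mapsto\rho(X)$ by $K$-linearity, without changing notation. The normalized frame with the coefficients $a_i^\alpha\in K_0$ is called the \emph{generic frame}.

%%%%%%%%%%%%%%%
\section{Jets of a generic distribution}\label{S2}

Put $\mathfrak a=\f_2\oplus\dots\oplus\f_s$. Let $\mathcal P$ be the variety of pairs $(\hat R,\theta)$ of the following kind:
\begin{itemize}
\item $\hat R\subset\mathfrak a$ is a subspace of dimension $e$ with $\hat R\cap\f_{<s}=0$;
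\item $\theta:\f_{\le2s}\to C=\f_{\le s}/(\hat R+\f_{<s})$ is a linear map that extends the projection and kills $[\hat R,\hat R]$.
\end{itemize}
This is an affine bundle over an open subset of a Grassmannian, so it is irreducible.

\begin{lem}\label{L1}
Every point of $\mathcal P$ comes from the jet at $0$ of a normalized frame of maximal growth.
\end{lem}

\begin{proof}
The subalgebra $\h_0=R\oplus\f_{>s}$ is freely generated by a graded space $R\oplus W$, $W\subset\f_{>s}$. Its commutator begins with $[R,R]$ in degree $2s$, so
$$
\f_{\le2s}=\f_{\le s}\oplus W_{\le2s}\oplus[\hat R,\hat R].
$$
Choose a linear map $\mu:W\to\f_s$ with $\theta\mu=\theta$ on $W_{\le2s}$. Let $\h$ be the subalgebra generated by $\hat R$ and all $w-\mu(w)$, $w\in W$. The top degree terms of these generators generate $\h_0$ freely. Hence $\h_0$ is the space of top degree terms of $\h$, and $\h$ has codimension $n$.

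Now we use the realization theorem \cite{GS,Bl}. It states that the functionals on $U(\f)$ vanishing on $\h\,U(\f)$ form an algebra of formal series in $n$ variables, on which $\f$ acts transitively by derivations with isotropy $\h$. Since $\h\subset[\f,\f]$, the coefficient of the word $v_j$ is such a functional $x^j$, and $v_i\cdot x^j=\delta_i^j$. Completing $x^1,\dots,x^r$ to a coordinate system we get the required frame.
\end{proof}

Thus the generic frame has maximal growth and defines a generic point of $\mathcal P$. We need three properties of this point.

Assume from now on that $c,e\ge100\,rs$, and let $m$ be the largest integer with $12r^m\le c$. Then
\begin{equation}\label{mm}
1\le m\le s-1,\qquad r^m>\frac c{12r}>8s,\qquad n_m\le\frac c4.
\end{equation}
By (\ref{witt}) we have $r^s\le2s(c+e)$ and $n_{s-1}\le6(c+e)$. Therefore
\begin{equation}\label{ee}
r^{s-m}\le24rs\Bigl(1+\frac ec\Bigr)\le\frac e2,\qquad
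2r+\frac nc\le2r+7+\frac{6e}c\le\frac e2.
\end{equation}

Write $v^{(k)}=\op{ad}_{v_1}^kv$. Let $\lo\subset\f$ be the graded subalgebra generated by the elements $v_i^{(k)}$ with $i\ge2$, $k<m$. The algebra $\f$ is the sum of $\langle v_1\rangle$, $\lo$ and the ideal generated by the $v_i^{(m)}$. This ideal starts in degree $m+1$, and in degree $j$ its dimension is at most $(r-1)r^{j-1-m}$. Consequently
\begin{equation}\label{ll}
\op{codim}_{\mathfrak a}(\lo\cap\mathfrak a)\le r^{s-m},\qquad
\dim\lo_j\ge\frac{3r^j}{8j}\quad(1\le j\le s).
\end{equation}

Finally, for $u,\zeta\in V^*$ consider the homomorphism $v\mapsto u(v)A+\zeta(v)B$ from $\f$ to the two-dimensional algebra with $[A,B]=B$. It sends $\rho\in\f_s$ to $\psi_{u,\zeta}(\rho)B$. The functional $\psi_{u,\zeta}$ is linear in $\zeta$ and vanishes for $\zeta=u$. We extend it by zero to $\f_{<s}$.

\begin{lem}\label{L2}
A generic point of $\mathcal P$ has the following properties, over any extension of $\R$.
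\begin{enumerate}
\item $\mathfrak a\subset\hat R+\lo$.
\item If $y\in\f_{m+1}\oplus\dots\oplus\f_{s-1}$ and $\theta([z,y])=0$ for all $z\in\lo_{s-1-m}$, then $y=0$.
\item Let $u\in V^*$ be nonzero on $\langle v_2,\dots,v_r\rangle$. Then there is a subspace $Z\subset V^*$ of dimension at least $(r-1)/2$ such that the map
$$
(\f_{\le s}/\hat R)\oplus(Z\ot C)\to\op{Hom}(\hat R\cap\lo,C),
$$
given by $y\mapsto\theta([y,\cdot])$ and $\zeta\ot\gamma\mapsto\psi_{u,\zeta}\ot\gamma$, is injective.
\end{enumerate}
\end{lem}

\begin{proof}
We count dimensions over an algebraically closed field.

(1) This follows from (\ref{ee}) and (\ref{ll}). They also show that $\hat R\cap\lo$ is a generic subspace of $\lo\cap\mathfrak a$ of some dimension $d\ge2r+n/c$.

(2) Put $j=s-1-m$. We may assume $j\ge1$. Fix $y\ne0$, and let $y'$ be its top degree term. The map $\op{ad}_{y'}:\lo_j\to\f_{\ge s}$ is injective unless $\deg y'=j$. In that case $j>m$, and the kernel has dimension at most $1\le r^j/(8j)$. So the elements $[z,y]$ span at least $r^j/(4j)$ dimensions modulo $\f_{<s}$.

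These elements lie in $\f_{<2s}$, and $\theta$ is a generic linear map on $\f_{<2s}/\f_{<s}$. Hence $y$ imposes at least
$$
\frac{c\,r^j}{4j}\ge\frac{3r^{s-1}}{s-1}\ge n_{s-1}
$$
conditions on $\theta$. This exceeds the dimension of the projective space of all $y$.

(3) Choose $w\in\langle v_2,\dots,v_r\rangle$ with $u(w)=1$. If $\zeta(w)=0$, then
$$
\psi_{u,\zeta}(\op{ad}_w^{s-1}v)=\zeta(v).
$$
The element $\op{ad}_w^{s-1}v$ belongs to $\lo$ for all $v\in V$ if $m\ge2$, and for $v\in\langle v_2,\dots,v_r\rangle$ if $m=1$. Take $Z=w^\perp$ in the first case. In the second case $r>16$ by (\ref{mm}), and we take $Z=\langle w,v_1\rangle^\perp$. Then $\psi_{u,\zeta}$ is nonzero on $\lo\cap\mathfrak a$ for all $\zeta\in Z\setminus0$.

As $u$ and $\zeta$ vary, the restrictions of the $\psi_{u,\zeta}$ to $\lo\cap\mathfrak a$ form a cone of dimension at most $2r\le d$. So no nonzero element of this cone vanishes on the generic subspace $\hat R\cap\lo$. This gives injectivity on $Z\ot C$ for all $u$.

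Let $R_u\subset\hat R\cap\lo$ be the common kernel of all $\psi_{u,\zeta}$ for a given $u$. Then $\dim R_u\ge d-r$. It remains to show that $\theta([y,R_u])\ne0$ for every $u$ and every $y\notin\hat R$. Fix $\hat R$. Changing $y$ modulo $\hat R$, we may assume that its top degree term is not in $R$. Then the map
$$
\op{ad}_y:\hat R\to\f_{\le2s}/(\f_{\le s}+[\hat R,\hat R])
$$
is injective, as one sees from the top degree terms. Thus the pair $(y,u)$ imposes at least $c(d-r)\ge n+r$ independent affine conditions on $\theta$. Up to scaling, these pairs depend on $n+r-2$ parameters, so a generic $\theta$ admits none of them.
\end{proof}

%%%%%%%%%%%%%%%
\section{Linearization of the symbol}\label{S3}

Let $K\supset K_0$ be a differential field and $\mathcal D=K[\p_1,\dots,\p_n]$ its ring of differential operators. This is an Ore domain, so a matrix over $\mathcal D$ has a rank. It equals both the left rank of the rows and the right rank of the columns.

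A variation $\phi=(\phi_1,\dots,\phi_r)$ of a frame $X$ produces a variation $\delta_\phi\rho$ of every iterated bracket $\rho(X)$. We extend it $K$-linearly in $\rho$. Differentiating the identity $\hat\rho(X)=0$, we find that the variation of $R(X)$ is the element of $\op{Hom}(R,C)$ given by $\rho\mapsto-\theta(\delta_\phi\hat\rho)$. So the equation $R(X)=R(X')$ on two frames has the linearization
\begin{equation}\label{lin}
\mathcal L(\phi,\phi')(\rho)=\theta(\delta_\phi\hat\rho)-\theta'(\delta_{\phi'}\hat\rho')=0,\qquad\rho\in R.
\end{equation}
Here the primed objects refer to $X'$. Notice that the lifts $\hat\rho$ and $\hat\rho'$ can differ in degrees below $s$.

\begin{prop}\label{P1}
Let $X$ be the generic frame, and let $X'$ be a frame of maximal growth over $K$ with $R(X')=R(X)$. Let $u(v_i)$ be the coefficient of $\p_1$ in $X'_i$. If $u$ is nonzero on $\langle v_2,\dots,v_r\rangle$, then $\op{rank}\mathcal L>rn$.
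\end{prop}

\begin{proof}
In this proof ``order'' means the order in $\p_1$ alone. The associated graded ring of $\mathcal D$ is the ring of polynomials in one central variable over $K[\p_2,\dots,\p_n]$.

Choose a basis of $\f_{<s}$ consisting of real homogeneous elements, and add $c$ real elements of $\f_s$ that project to a basis of $C$. We call all of them basic elements, and the last $c$ of them top elements. Each of the following variations depends linearly on one function $f$. Substituted into $\mathcal L$, it gives a right $\mathcal D$-linear combination of the columns.
\begin{itemize}
\item[(A)] $\phi_i=f\,y(X)$ for one index $i\ge2$, where $y$ is a basic element of degree $>m$. All other components of $\phi$ and $\phi'$ vanish.
\item[(B)] $\phi_i=[f\,y(X),X_i]$ for all $i$, and $\phi'=0$. Here $y$ is any basic element.
\item[(C)] $\phi=0$ and $\phi'_i=-\zeta(v_i)f\,y(X')$. Here $y$ is a top element and $\zeta$ runs over a basis of the space $Z$ from Lemma \ref{L2}.
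\end{itemize}
By (\ref{mm}), the number of these columns is
$$
(r-1)(n-n_m)+n+c\dim Z>rn.
$$
We shall prove that they are independent.

For a column (B), the identity $\hat\rho(X)=0$ gives $\delta_\phi\hat\rho=f\,[y,\hat\rho](X)$. So this column has order $0$, and its entries are $\theta([y,\hat\rho])$.

A column (C) has order at most $s-1$. The terms of $\hat\rho'$ of degree less than $s$ do not contribute to this order. In a monomial $[v_{i_1},[\dots,[v_{i_{s-1}},v_{i_s}]]]$ only the variation of the two innermost letters contributes. Hence the coefficient of $\p_1^{s-1}$ is $\psi_{u,\zeta}(\rho)\,\theta(y)$.

Consider now a column (A). Since $X$ is normalized, the fields $z(X)$ with $z\in\lo+[\f,\f]$ have no $\p_1$-component. Moreover $\delta_\phi v_i^{(k)}=\op{ad}_{X_1}^k\phi_i$ has order at most $k$. It follows that $\delta_\phi z$ has order at most $m-1$ for every $z\in\lo$.

We use two groups of rows. The \emph{lower rows} correspond to $\hat\rho\in\hat R\cap\lo$. The \emph{upper rows} correspond to elements $\hat\rho\in\hat R$ with
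$$
\hat\rho\equiv v_i^{(m)}\quad\text{or}\quad\hat\rho\equiv[z,v_i^{(m)}]\pmod\lo,
$$
where $i\ge2$ and $z$ runs over a real basis of $\lo_{s-1-m}$. Such elements exist by Lemma \ref{L2}(1).

In the upper rows with index $i$ the columns (A) have order at most $m$. Only the columns with the same index $i$ have terms of order $m$. In the two types of rows these terms are
$$
(\p_1^mf)\,\theta(y)\qquad\text{and}\qquad
(\p_1^mf)\,\theta([z,y])+z(X)(\p_1^mf)\,\theta(y).
$$
Recall that $\theta(y)=0$ unless $y$ is a top element. So the matrix $A$ of these leading terms is block triangular, and its diagonal blocks are matrices over $K$. They are injective by Lemma \ref{L2}(2). Hence $A$ is injective over $\op{gr}\mathcal D$.

Give the weight $1$ to the upper rows and $0$ to the lower rows. Give the weights $m-1$, $0$, $s-1$ to the columns (A), (B), (C) respectively. The order of each entry is at most the sum of the weights of its row and column. The terms of exactly this order form the matrix
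$$
\begin{pmatrix}A&0&0\\ *&T&\Psi\end{pmatrix},
$$
where $(T\ \Psi)$ is the injective matrix over $K$ from Lemma \ref{L2}(3). The whole matrix is therefore injective over $\op{gr}\mathcal D$.

Suppose our columns satisfy a nontrivial right relation with coefficients $q_\nu\in\mathcal D$. Keep the leading terms of those $q_\nu$ for which the sum of the order and the weight of the column is maximal. They give a nonzero vector in the kernel of the above matrix, which is impossible.
\end{proof}

%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{Thm1} and its corollary}\label{S4}

Let $F\subset K_0$ be the differential subfield generated by the components of $I_\Delta$. We claim that $F=K_0$.

Suppose that $a\in K_0\setminus F$. In characteristic zero the ring $K_0\ot_FK_0$ is reduced, and its minimal prime ideals are differential \cite{Ko}. One of them does not contain $a\ot1-1\ot a$. We get an algebraically closed differential field with two different embeddings of $K_0$ that agree on $F$. These embeddings define two distributions $\Delta\ne\Delta'$ with $I_\Delta=I_{\Delta'}$.

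By Lemma \ref{L1}, both symbols are given by generic points of $\op{Gr}_e(\f_s)$. By Rosenlicht's theorem \cite{Ro}, rational invariants separate generic orbits. So $\Delta$ and $\Delta'$ have frames $X,X'$ with $R(X)=R(X')$.

For a covector $\xi$ consider the vectors $\xi(X)=(\xi(X_i))_{i=1}^r$ and $\xi(X')$. Choose $\xi_0$ that kills $\Delta$ but not $\Delta'$. Next choose $\xi_1$ with $\xi_1(X)$ independent of $\xi_0(X')$. Then $\xi(X)\we\xi(X')\ne0$ for $\xi=\xi_1$ or for $\xi=\xi_1+\xi_0$. By Zariski density the same holds for some $\xi$ with real constant coefficients.

After a linear change of coordinates we have $\xi=dx^1$. Changing both frames by the same matrix, we can make $X$ normalized. Then $X$ is the generic frame. Let $K$ be the differential field generated by the coefficients of $X$ and $X'$. Proposition \ref{P1} applies over $K$ and gives $\op{rank}\mathcal L>rn$.

On the other hand, Johnson's theorem \cite{J} states that the K\"ahler differentials $\Omega_{K/\R}$ form a $\mathcal D$-module whose rank is the differential transcendence degree of $K$. Since $K\supset K_0$, this rank is at least $r(n-r)$. The module is generated by the differentials of the $r(n-r)$ coefficients of $X$ and of the $rn$ coefficients of $X'$. The equations (\ref{lin}) are relations between these generators. Hence $\mathcal L$ has rank at most $rn$ on the variations that keep $X$ normalized.

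Any other variation of $X$ differs from such a variation by an infinitesimal change of frame in $\Delta$. This has the same effect on $\mathcal L$ as the opposite change of frame in $\Delta'$, and so does not increase the rank. Thus $\op{rank}\mathcal L\le rn$, a contradiction.

We have proved that $F=K_0$. So the ratios of the Pl\"ucker coordinates $p_J$ of $\Delta$ belong to $F$. Clearing denominators, we obtain differential polynomials $P_J$ such that $P(I_\Delta)\ne0$ in $K_0$ and
$$
p_J\,P_{J'}(I_\Delta)=p_{J'}\,P_J(I_\Delta)\quad\text{for all }J,J'.
$$
By continuity these identities hold at all jets at which $I_\Delta$ is defined. The domain of the invariants $I_\nu$ is $GL_r$-invariant. So if $\Delta'$ has the same symbols as $\Delta$, then $I_{\Delta'}$ is defined wherever $I_\Delta$ is, and equals it. Theorem \ref{Thm1} follows. \qed

\medskip

\noindent{\bf Proof of Corollary \ref{cor}.}
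Suppose that $P(I_\Delta)\ne0$ and that $I_\Delta$ has constant rank less than $n$ on some open set. Take a nonzero vector field $Y$ tangent to the fibers of $I_\Delta$. For every function $f$ the flow of $fY$ preserves $I_\Delta$, and hence preserves $\Delta$. So $Y$ is a Cauchy characteristic. But a generic symbol has no central elements of degree $-1$. Thus $I_\Delta$ is an immersion for generic jets.

If two generic germs define the same submanifold, then $h=I_{\Delta'}^{-1}\circ I_\Delta$ is a local diffeomorphism with $I_{h^*\Delta'}=I_\Delta$. Hence $h^*\Delta'=\Delta$. The converse is clear.

For the last claim, let $I_1,\dots,I_n$ be independent on a generic germ. Choose polynomials in them that agree with the original coordinates to high order at the base point, and use these as new coordinates. By the theorem, the jet of $\Delta$ in the new coordinates is a rational function of the $I_\nu$ and their derivatives with respect to $I_1,\dots,I_n$. So is every rational differential invariant. \qed

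%%%%%%%%%%%%%%%
\section{A criterion for the Darboux property}\label{S5}

From now on the depth is two and $r\ge3$. Put $U=V^*$. A symbol is given by $c$ forms $\oo^1,\dots,\oo^c\in\La^2U$, and we denote their span by $E$. A \emph{linear syzygy} of a family of 2-forms is a nontrivial relation $\sum p_a\we\oo^a=0$ with $p_a\in U$. A linear map $\tau:U\to\La^2U$ will always be extended to an antiderivation of $\La U$.

We call the symbol \emph{tight} if the following two conditions hold.
\begin{itemize}
\item[(T1)] The forms $\oo^a$ have no linear syzygies.
\item[(T2)] If $\tau(E)\subset U\we E$, then there is $\xi\in U$ such that $\tau(\alpha)\equiv\xi\we\alpha\pmod E$ for all $\alpha\in U$.
\end{itemize}

By (T1) the space $E$ contains no nonzero decomposable forms, so $\xi$ in (T2) is unique. The maps $\tau$ of the shape described in (T2) form a space of dimension $r+rc$, and all of them satisfy $\tau(E)\subset U\we E$. Given (T1), condition (T2) thus says that a certain linear system has the smallest possible kernel. Hence tightness is Zariski open.

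\begin{prop}\label{P2}
A distribution with a constant tight symbol is locally flat.
\end{prop}

\begin{proof}
Since the symbol is constant, there is a local coframe $(\eta^i,\theta^a)$ with $\Delta=\{\theta^a=0\}$ and
\begin{equation}\label{str}
d\theta^a\equiv\oo^a(\eta)\pmod\theta,
\end{equation}
where the $\oo^a$ have constant coefficients. We sum over repeated indices.

First we show that \emph{a closed 2-form vanishing on $\Delta$ is zero}. Write the form as $\mu_a\we\theta^a$. Differentiation gives $\mu_a\we\oo^a\equiv0$ modulo $\theta$. By (T1) the form equals $\frac12\nu_{ab}\,\theta^a\we\theta^b$ with $\nu$ skew-symmetric. Its differential modulo the products $\theta^a\we\theta^b$ is $\nu_{ab}\,\oo^a\we\theta^b$, so $\nu=0$.

Define $\tau$ by $d\eta^i\equiv\tau(\eta^i)$ modulo $\theta$. The differential of (\ref{str}) yields $\tau(E)\subset U\we E$. By (T2), after adding suitable combinations of the $\theta^a$ to the $\eta^i$, we have
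$$
d\eta^i=\xi\we\eta^i+\beta^i_a\we\theta^a
$$
for some smooth 1-forms $\xi,\beta^i_a$.

Differentiating again, we see that $\Omega=d\xi|_\Delta$ satisfies $\Omega\we U\subset U\we E$. Fix $v\in V\setminus0$ and apply (T2) to the map $\alpha\mapsto\alpha(v)\Omega$. We get $\alpha(v)\Omega\equiv\xi'\we\alpha$ modulo $E$. For $\alpha(v)=0$ this forces $\xi'\we\alpha=0$. So $\xi'=0$ and $\Omega\in E$.

Adding a combination of the $\theta^a$ to $\xi$, we achieve $d\xi|_\Delta=0$, and therefore $d\xi=0$. Write $\xi=df$ and replace $\eta,\theta$ by $\exp(-f)\eta$, $\exp(-2f)\theta$. This preserves (\ref{str}). Now the closed forms $d\eta^i$ vanish on $\Delta$, so $d\eta^i=0$. Then the forms $d\theta^a-\oo^a(\eta)$ are closed and vanish on $\Delta$, so they are zero as well. We have obtained the Maurer--Cartan equations of $\m$.
\end{proof}

%%%%%%%%%%%%%%%
\section{Tightness of generic symbols}\label{S6}

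By Proposition \ref{P2}, part (1) of Theorem \ref{Thm2} follows once we exhibit one tight symbol for each pair $(r,c)$ in its range. We use the following consequence of Elashvili's computation of generic stabilizers \cite{El}; see the table in \cite[\S1]{Ja}.
\begin{itemize}
\item[(E)] Let $\dim S=d\ge7$ and $3\le b\le\binom d2-3$. Then only the scalar elements of $\mathfrak{gl}(S)$ preserve a generic $b$-dimensional subspace of $\La^2S$.
\end{itemize}
In particular, the forms of such a subspace have no common kernel.

\subsection{Construction of the symbol}

Our assumptions imply $r\ge84$. Put $k=3$ if $c\le(r-10)^2/54$, and $k=\lfloor r/27\rfloor$ otherwise. Let $d=\lceil r/k\rceil$. In both cases
\begin{equation}\label{kd}
k\ge3,\qquad d\ge27,\qquad 6k-3\le c\le\tfrac16(r-2d-2)^2.
\end{equation}
Indeed, in the first case $r-2d-2\ge(r-10)/3$. In the second case $d\le36$ and $6k\le2r/9\le(r-10)^2/54$. Since $r>k(d-1)$, we also have
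\begin{equation}\label{room}
r-hd\ge24(k-h),\qquad h=0,1,2.
\end{equation}

Call the $2k-1$ vectors $\epsilon_i$ and $\epsilon_i+\epsilon_{i+1}$ in $\R^k$ \emph{special}, where $\epsilon_1,\dots,\epsilon_k$ is the standard basis. Fix a generic surjection $q:\R^k\ot\R^d\to U$. The subspaces $S=q(a\ot\R^d)$ with $a$ special will also be called special. Put
$$
S_i=q(\epsilon_i\ot\R^d),\qquad Q_i=S_i\oplus S_{i+1}.
$$

For each special $S$ choose three generic forms in $\La^2S$, and let $E_S$ be their span. Choose the remaining $c-6k+3$ forms generically in $\La^2U$.

\begin{lem}\label{L3}
Let $W$ be $0$, a special subspace, or one of the $Q_i$. Discard the forms attached to the special subspaces contained in $W$. Then the other forms have no linear syzygies in $\La(U/W)$.
\end{lem}

\begin{proof}
The condition is Zariski open, so for each $W$ it suffices to find one choice of the forms that satisfies it. We have $W=q(H\ot\R^d)$, where $H\subset\R^k$ has dimension $h\le2$.

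A subspace of $\R^k$ of dimension $g\ge1$ contains at most $2g-1$ special vectors, and for $H\ne0$ this bound is attained. So there are at most $2(k-h)$ special vectors outside $H$, and any $j$ of them span at least $j/2$ dimensions modulo $H$. By (\ref{room}) the corresponding special subspaces span at least $\min(r-hd,\,jd/2)\ge12j$ dimensions in $U/W$.

Rado's theorem \cite{Ra} states that a family of subspaces has a linearly independent system of representatives if any $j$ members span at least $j$ dimensions. Repeating each special subspace 12 times, we can choose 12 elements in each so that all of them are independent modulo $W$.

Split these elements into quadruples and take the forms $\alpha_1\we\alpha_2+\alpha_3\we\alpha_4$. They have rank four and involve disjoint sets of variables, so they have no linear syzygies. Their number $b\le6(k-h)$ satisfies $3b\le\dim(U/W)-6$. By (\ref{kd}) and Lemma \ref{L-app} of the Appendix, adding the generic forms creates no syzygies.
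\end{proof}

The case $W=0$ is condition (T1).

\subsection{Verification of (T2)}

Fix $\tau$ with $\tau(E)\subset U\we E$.

\begin{lem}\label{L4}
For every special $S$ there are $\xi_S\in U$ and a linear map $t_S:S\to\La^2S$ such that
$$
\tau(\alpha)\equiv\xi_S\we\alpha+t_S(\alpha)\pmod E,\qquad\alpha\in S.
$$
\end{lem}

\begin{proof}
Let $\oo^1,\oo^2,\oo^3$ span $E_S$. Choose a splitting $U=S\oplus S'$, and denote the projection to $\La S'$ by a bar. Let $\alpha_i$ be a basis of $S$ and $\iota_i$ the contractions with the dual basis. For $a\le3$ we have
\begin{equation}\label{tau}
\tau(\oo^a)=\sum_i\tau(\alpha_i)\we\iota_i\oo^a=\sum_bp^a_b\we\oo^b.
\end{equation}

Reducing modulo $S$ and applying Lemma \ref{L3}, we get $p^a_b\in S$ for $b>3$. The component of (\ref{tau}) in $\La^2S'\ot S$ then reads
$$
\sum_i\overline{\tau(\alpha_i)}\ot\iota_i\oo^a=\sum_{b>3}\bar\oo^b\ot p^a_b.
$$
The triples $(\iota_i\oo^a)_{a\le3}$ are linearly independent, because the three forms have no common kernel. So each $\overline{\tau(\alpha_i)}$ is a combination of the $\bar\oo^b$.

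Subtracting from $\tau$ a map with values in $E$, we may assume $\overline{\tau(S)}=0$. The same equation then gives $p^a_b=0$ for $b>3$. We can now write
$$
\tau(\alpha)=t_S(\alpha)+\sum_j\beta_j\we A_j\alpha,\qquad\alpha\in S,
$$
where $\beta_j$ is a basis of $S'$ and $A_j\in\mathfrak{gl}(S)$. The component of (\ref{tau}) in $S'\ot\La^2S$ shows that each $A_j$ preserves $E_S$. By (E) it is scalar.
\end{proof}

Fix $Q=Q_i$. For $\alpha\in S_i$ let $\alpha'$ be the corresponding element of $S_{i+1}$. The third special subspace of $Q$ consists of the sums $\alpha+\alpha'$. Denote the data of Lemma \ref{L4} for these three subspaces by $(\xi_\nu,t_\nu)$, $\nu=1,2,3$. Linearity of $\tau$ gives
\begin{equation}\label{patch}
\xi_1\we\alpha+t_1(\alpha)+\xi_2\we\alpha'+t_2(\alpha')=\xi_3\we(\alpha+\alpha')+t_3(\alpha+\alpha')
\end{equation}
modulo $E\cap(Q\we U)$. By Lemma \ref{L3} this intersection is the sum of the three spaces $E_S$. The error can thus be absorbed in the $t_\nu$, and we may assume that (\ref{patch}) holds exactly.

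The image of (\ref{patch}) in $(U/Q)\ot Q$ shows that the $\xi_\nu$ agree modulo $Q$. Each $\xi_\nu$ can be changed by an element of its own special subspace, at the cost of changing $t_\nu$. So we can arrange that $\xi_1=\xi_2$ and $\xi_3=\xi_1+\beta$ with $\beta\in S_i$.

Now take the component of (\ref{patch}) in $S_i\ot S_{i+1}\simeq S_i\ot S_i$. The projection to this component maps the second exterior power of the diagonal isomorphically onto the skew tensors. Hence $\beta\ot\alpha$ is skew for every $\alpha$. This gives $\beta=0$ and $t_3=0$, and then $t_1=t_2=0$.

We have shown that on each $Q_i$ the map $\tau$ is, modulo $E$, the multiplication by a single 1-form. The 1-forms for $Q_i$ and $Q_{i+1}$ coincide, since both spaces contain $S_{i+1}$ and $E$ has no nonzero decomposable elements. The spaces $Q_i$ span $U$, so (T2) holds. This proves Theorem \ref{Thm2}(1). \qed

%%%%%%%%%%%%%%%
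\section{Non-flat distributions with constant generic symbol}\label{S7}

Let $(r,c)$ be as in Theorem \ref{Thm2}(2), and let $\g$ be the Tanaka prolongation of a generic $\m$. By (E) the component $\g_0$ is spanned by the grading element.

An element of $\g_1$ is then determined by some $\xi\in U$, and the derivation rule gives $\xi\we U\subset E$. If $\xi\ne0$, the rank one operators $\alpha\mapsto\alpha(v)\xi$ preserve $E$, contrary to (E). Thus $\g=\m\oplus\g_0$. This is the local symmetry algebra of the flat model \cite{T}.

Our assumptions give $rc>\binom r3$ and $c>r$. By the first inequality there is a linear syzygy $\sum p_b\we\oo^b=0$. By the second there is $w\in\R^c\setminus0$ with $\sum w^bp_b=0$. These two identities ensure that the equations
$$
d\eta^i=0,\qquad d\theta^a=\oo^a(\eta)+w^a\sum_bp_b(\eta)\we\theta^b
$$
satisfy $d^2=0$. They define a nilpotent Lie algebra $\mathfrak n$ of step three. On the corresponding group the left-invariant distribution $\{\theta^a=0\}$ has symbol $\m$.

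If this distribution were flat, the right-invariant fields would embed $\mathfrak n$ into $\g$. An element of $\g\setminus\m$ acts invertibly on $\m$. Since $\mathfrak n$ is nilpotent and $\mathfrak n\cap\m\ne0$, it contains no such element. So $\mathfrak n=\m$ by dimension, which is impossible because $\m$ has step two. This proves Theorem \ref{Thm2}(2). \qed

%%%%%%%%%%%%%%%
\appendix
\section{Linear syzygies of generic 2-forms}

The next lemma is a relative version, for exterior algebras, of the theorem of Hochster and Laksov on generic polynomials \cite{HL}. Some lower bound on the dimension is needed: two generic 2-forms in five variables do have a linear syzygy \cite{FL}.

\begin{lem}\label{L-app}
Let $\dim W=t\ge10$. Consider $b$ forms in $\La^2W$ without linear syzygies, where $3b\le t-5$. If $b+b'\le(t-1)(t-2)/6$, then these forms together with $b'$ generic ones have no linear syzygies.
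\end{lem}

\begin{proof}
We work over $\mathbb C$. In a syzygy, the coefficients of the new forms span a subspace $L\subset W$ of some dimension $j\ge1$. Put $i=t-j$. The tuples of such coefficients form a cone of dimension $j(i+b')$.

Fix one tuple. As the new forms vary, their part of the relation sweeps out the space $L\we\La^2W$, of dimension
$$
\binom t3-\binom i3=\frac j6\bigl((t-1)(t-2)+i(t+i-3)\bigr).
$$
The old forms contribute a fixed space of dimension $tb=jb+ib$. So the number of linear conditions imposed on the new forms, minus the dimension of the cone, is at least
$$
j(b+b')+\frac{ij(t+i-3)}6-jb-ib-j(i+b')=\frac i6\bigl(j(2t-9-j)-6b\bigr).
$$
The function $j(2t-9-j)$ is concave. At $j=1$ and at $j=t$ it is at least $2t-10\ge6b$. Hence the number of conditions exceeds the dimension of the projectivized cone, and generic forms admit no such syzygy.
\end{proof}

\end{document}
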